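\documentclass[reqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Local and nonlocal conservation laws]
{Local and nonlocal conservation laws of generalized Burgers
and linear evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized Burgers equation, the Cole--Hopf image of a linear evolution
equation $u_t=Lu$, is known to have a single local conservation law. For
arbitrary order and analytic coefficients, we describe all conservation laws
that appear when potentials are introduced repeatedly. The process stops at
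the third level, and this is sharp. Apart from linear laws, only squares of
Darboux transforms are needed, and they occur iff $L$ is Darboux related to a
skew-adjoint operator. This solves a problem of Boyko and Popovych. We also
bound the number of local quadratic laws of each order, find the equations
that attain all these bounds, and show that the total number of such laws can
be any nonnegative integer.
\end{abstract}
\maketitle

Let $D=D_x$ and $D_t$ be the total derivatives, and write $u_k=D^ku$. The
Cole--Hopf substitution $v=u_1/u$ carries the linear equation
\begin{equation}\label{lin}
u_t=Lu,\qquad L=\sum_{i=0}^m a^i(x,t)D^i,\qquad a^m\ne0,\quad m\ge2,
\end{equation}
to the {\it generalized Burgers equation}
\begin{equation}\label{burg}
v_t=D\Bigl(\sum_{i=0}^m a^i(x,t)(D+v)^i(1)\Bigr).
\end{equation}
Igonin \cite{I} proved that the local conservation laws of \eqref{burg} are
spanned by $v$, and that those of \eqref{lin} are at most quadratic; see also
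\cite{AG,PS}. For constant coefficients he showed that \eqref{lin} has
infinitely many $(x,t)$-independent laws exactly when $L$ is skew-adjoint.

Every conservation law has a potential, and further laws may depend on it.

\begin{example}
Let $L=D^m$ with $m$ odd; for $m=3$, \eqref{burg} is the
Sharma--Tasso--Olver equation. The density $v$ has the potential $\ln u$.
The function $u$ is again a conserved density, and its potential $y$
satisfies $y_t=y_m$. Hence $y^2$ is conserved too.
\end{example}

For $m=2$ the outcome of this process is known \cite{PI,PKI}. For arbitrary
$m$, Boyko and Popovych \cite{BP} treated one potential of a linear law of
\eqref{lin}. They expected their results to extend to several such
potentials, and left open the case of potentials of quadratic laws.
Theorem~\ref{main} below covers any number of potentials of any kind. It
rests on Theorem~\ref{square}, which extends the skew-adjointness criterion
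to variable coefficients. Theorem~\ref{count} concerns the number of local
quadratic laws.

All functions are real analytic. We work locally: the domain is connected
and may be replaced, finitely many times, by a nonempty open subset. In
particular, we may divide by nonzero functions.

An {\it operator} is a polynomial in $D$ whose coefficients depend only on
$x,t$. Operators form a left and right Euclidean ring. A {\it fraction} is an
element of its skew field of quotients, regarded as a formal series in
$D^{-1}$. The star denotes the formal adjoint. For a fraction $S$ and
operators $L,L'$ of order $m$ we write
\begin{equation}\label{int}
S\colon L\to L'\qquad\text{if}\qquad S_t+SL=L'S.
\end{equation}
Such relations can be composed, and inverted if $S\ne0$. They also give
$S^*\colon -L'^*\to-L^*$. A nonzero operator $P\colon L\to L'$ is a
{\it Darboux transformation}. We call $L$ and $L'$ {\it Darboux related} if
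some $\tilde L$ has Darboux transformations to both.

If $D_t\ph=D\psi$, then $\ph$ is a {\it conserved density} with {\it flux}
$\psi$. A {\it conservation law} is a conserved density taken modulo the
image of $D$. A local law is determined by its {\it characteristic}
$\delta\ph/\delta u$ \cite{O}. By \cite{I,PS}, the characteristics for
\eqref{lin} are exactly the functions $\alpha(x,t)+Bu$, where
$\alpha_t=-L^*\alpha$ and $B$ belongs to the space
$$
Q(L)=\{\text{operators }B\mid B=B^*,\ B\colon L\to-L^*\}.
$$
Nonzero elements of $Q(L)$ have even order, and we denote by $Q_k(L)$ the
subspace of those of order at most $2k$. For even $m$, the leading term of
\eqref{int} gives $Q(L)=0$. We always choose the flux of a linear or
quadratic local density to be linear or quadratic, respectively.

We need some standard properties of Darboux transformations
(cf.~\cite{M,PKI,BP}).

\begin{lemma}\label{dar}
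{\rm(a)} A Darboux transformation $P\colon L\to L'$ of order $n$ annihilates
$n$ solutions of \eqref{lin} with nonzero Wronskian.

{\rm(b)} An operator of order $n$ that annihilates $n$ such solutions is a
Darboux transformation from $L$ to some $L'$.

{\rm(c)} For every fraction $S\colon L\to L'$ there is a Darboux
transformation $C\colon\tilde L\to L$ such that $SC$ is an operator.

{\rm(d)} Let $C\colon\tilde L\to L$ be a Darboux transformation of order $n$.
An invertible linear change of jet coordinates, with $u=Cy$, turns the
equation $y_t=\tilde Ly$ into a system
$$
u_t=Lu,\qquad p^i_x=\alpha_iu,\qquad p^i_t=\psi_i,\qquad i=1,\dots,n,
$$
where the $\alpha_i(x,t)u$ are conserved densities with fluxes $\psi_i$.
\end{lemma}

\begin{proof}
(a) Let $f_1,\dots,f_n$ be a fundamental system of the ordinary differential
equation $Pf=0$. Since $(\partial_t-L')P=P(\partial_t-L)$, we have
$(\partial_t-L)f_i=\sum_j\gamma_{ij}(t)f_j$. Solving a linear system of
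ordinary differential equations in $t$, we pass to a fundamental system with
$\gamma_{ij}=0$.

(b) Divide with remainder: $P_t+PL=L'P+R$, where $R$ has order less than
$n$. Then $R$ annihilates the given solutions, so $R=0$.

(c) The operators $X$ for which $SX$ is an operator form a nonzero right
ideal. Let $C$ generate it. As $S(LC-C_t)=L'SC-(SC)_t$ is an operator, we get
$LC-C_t=C\tilde L$ for some $\tilde L$.

(d) By (a), $C^*$ annihilates solutions $\alpha_1,\dots,\alpha_n$ of
$\alpha_t=-L^*\alpha$ with nonzero Wronskian. Integration by parts gives
$\alpha_iCy=Dp^i$, with $p^i$ linear in $y,\dots,y_{n-1}$. Up to sign, the
determinant of these linear forms is the Wronskian times the $n$th power of
the leading coefficient of $C$. So the $p^i$ and the $u_k=D^kCy$ are
coordinates. Finally, $D_tp^i-\psi_i$ is a linear form in the $y_k$
annihilated by $D$, hence zero.
\end{proof}

\begin{theorem}\label{square}
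Up to equivalence, the local conserved densities of \eqref{lin} are exactly
the functions
\begin{equation}\label{sq}
\alpha u+\eps(Pu)^2,\qquad\eps\in\{0,1,-1\},
\end{equation}
where $\alpha_t=-L^*\alpha$ and, if $\eps\ne0$, $P$ is a Darboux
transformation from $L$ to a skew-adjoint operator. Thus $Q(L)\ne0$ iff such
a transformation exists. If the coefficients of $L$ do not depend on $t$, the
same condition is necessary and sufficient for $\dim Q(L)=\infty$.
\end{theorem}

\begin{remark}
The factorization $B=\pm P^*P$ of a self-adjoint ordinary differential
operator is classical. Here it has to be made compatible with the evolution.
The step \eqref{desc} below is a form of \cite[Theorem~3]{BP}.
\end{remark}

\begin{proof}
Let $\phi$ be a nonvanishing solution of \eqref{lin}. By Lemma~\ref{dar}(b),
$P_\phi=D\circ\phi^{-1}$ is a Darboux transformation $L\to L_\phi$. We claim
that $B_1\mapsto P_\phi^*B_1P_\phi$ is an isomorphism
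\begin{equation}\label{desc}
Q(L_\phi)\cong\{B\in Q(L)\mid B\phi=0\}.
\end{equation}
Only surjectivity needs proof. The self-adjoint operator
$\phi\circ B\circ\phi$ can be written as $\sum_{j\ge0}D^jb_jD^j$, and
$B\phi=0$ means that $b_0=0$. Hence $B=P_\phi^*B_1P_\phi$ for a self-adjoint
operator $B_1$. Composing relations \eqref{int}, we get
$B_1=(P_\phi^*)^{-1}BP_\phi^{-1}\in Q(L_\phi)$.

Let $B\in Q(L)$ have order $2k$. If $k>0$, then $B$ annihilates a nonzero
solution by Lemma~\ref{dar}(a), so \eqref{desc} lowers its order by two.
After $k$ steps we have $B=P^*bP$, where $b$ is a function and $P$ is a
Darboux transformation. Absorbing $\sqrt{|b|/2}$ into $P$, we obtain
$B=\pm2P^*P$ with $P\colon L\to L'$. Then $1\in Q(L')$, which says that
$L'^*=-L'$, and $Bu$ is the characteristic of $\pm(Pu)^2$. Conversely, if
$P\colon L\to L'$ and $L'^*=-L'$, then $P^*P\in Q(L)$.

If $L_t=0$, then $L\colon L\to L$. So a nonzero $B\in Q(L)$ gives elements
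$(L^*)^jBL^j\in Q(L)$ of unbounded order.
\end{proof}

We turn to nonlocal laws. A {\it tower} over \eqref{lin} or \eqref{burg} is
obtained by adding finitely many coordinates $w$, one after another, with
$$
Dw=\ph,\qquad D_tw=\psi.
$$
Here $\ph$ and $\psi$ are functions of finitely many of the coordinates
already present, $D_t\ph=D\psi$, and $\ph$ is not in the image of $D$ on any
open set. Any function $w$ satisfying these two equations is a
{\it potential} of $\ph$. Potentials of local laws have {\it level} one. A
potential has level at most $n+1$ if its density and flux are functions of
the jet coordinates and of potentials of level at most $n$.

Let $\F$ be the field of quotients of the ring of functions on a tower. Let
$d$ be the differential in which $x$ and $t$ are treated as constants, and
let $\Omega$ be the $\F$-span of the differentials of the coordinates. The
derivations $D$ and $D_t$ act on forms by the Leibniz rule and commute with
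$d$. The next lemma adapts an accessibility criterion from control theory
\cite{CMP}.

\begin{lemma}\label{tors}
If $\omega\in\Omega$ and $K\omega=0$ for a nonzero $K\in\F[D]$, then
$\omega=0$.
\end{lemma}

\begin{proof}
Let $\T$ be the sum of all finite-dimensional $D$-invariant subspaces of
$\Omega$. We must show that $\T=0$. Since $D$ raises the order, $\T$ meets
the span of the differentials of the jet coordinates trivially. So $\T$ is
finite-dimensional. The span of $\T$ and $D_t\T$ is finite-dimensional and
$D$-invariant, hence $D_t\T\subset\T$.

Consider the vector fields $Z$, possibly with infinitely many components,
such that
$$
Zx=Zt=0,\qquad\iota_Z\T=0,\qquad\mathcal L_Z\T\subset\T.
$$
Their annihilator $\T'\supset\T$ is the Cartan system of $\T$. A basis of
$\T$ involves finitely many coordinates, so $\T'$ is finite-dimensional, and
it is Frobenius integrable \cite[Ch.~II]{EDS}. The displayed conditions are
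preserved by $Z\mapsto[D,Z]$. Hence $\T'$ is $D$-invariant, and $\T'=\T$.

Thus $\T$ locally has a basis $df_1,\dots,df_s$, and $Df_i$, $D_tf_i$ are
functions of $x,t,f_1,\dots,f_s$. Suppose $s>0$. The commuting fields $D$ and
$D_t$ on this $(s+2)$-dimensional space have a common first integral $h$ with
$dh\ne0$. As $Dh=0$, the function $h$ must depend on one of the added
coordinates. Let $w$ be the last of these. Solve $h=\mathrm{const}$ in the
form $w=g$, where $g$ depends on earlier coordinates. Implicit
differentiation and $Dh=0$ show that the density defining $w$ equals $Dg$.
This contradicts the definition of a tower.
\end{proof}

In particular, $Df=0$ implies $df=0$, so that $f=f(t)$. A density that is
trivial on some open set therefore already has a potential there. So we can
{\it adjoin} a potential of any conserved density, by enlarging the tower or
shrinking its domain. In a tower over \eqref{burg} we always adjoin a
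potential $\ln u$ of $v$, with the flux shown in \eqref{burg}. Then
$D_tu=Lu$.

A {\it linear potential} is a function $y$ on a tower such that
$$
D_ty=\tilde Ly,\qquad Cy=u
$$
for some Darboux transformation $C\colon\tilde L\to L$. For example, $u$ is
one. By Lemma~\ref{dar}(d), all $y_k$ are linear combinations of the $u_j$
and of potentials of densities $\alpha u$. By the same lemma, for any Darboux
transformation $C_1\colon\hat L\to\tilde L$ we can adjoin a linear potential
$\hat y$ with $D_t\hat y=\hat L\hat y$ and $C_1\hat y=y$. We say that
$\hat y$ {\it lies above} $y$. The potential of a nonzero conserved density
$\beta(x,t)y$ is of this kind: take $C_1=\beta^{-1}D$, whose adjoint is a
Darboux transformation by Lemma~\ref{dar}(b).

For a linear potential $y$, the forms $dy_k$ are independent by
Lemma~\ref{tors}. Their span $\Omega_y$ contains the differentials of all jet
coordinates, so it has finite codimension in $\Omega$. Hence every
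$\omega\in\Omega$ satisfies a relation $K\omega=A\,dy$ with $K,A\in\F[D]$ and
$K\ne0$. Put
$$
\ell(\omega)=K^{-1}A\in\F((D^{-1})).
$$
Since any two nonzero elements of $\F[D]$ have a nonzero common left
multiple, $\ell$ is well defined and $\F[D]$-linear. It is injective by
Lemma~\ref{tors}. Applying $D_t$ to the relation, we find
\begin{equation}\label{ell}
\ell(D_t\omega)=D_t(\ell(\omega))+\ell(\omega)\tilde L,
\end{equation}
where $D_t$ acts on a series coefficientwise. The series $\ell(df)$ plays the
part of the Fr\'echet derivative in the formal symmetry method \cite{MSS}.

\begin{lemma}\label{aff}
Let $y$ be a linear potential, and let a function $\xi$ on the tower satisfy
$D_t\xi=L'\xi$ for an operator $L'$ of order $m$. Then one can adjoin
$\hat y$ above $y$ so that
$$
\xi=A\hat y+\alpha(x,t),
$$
where $A\colon\hat L\to L'$ is an operator and $\alpha_t=L'\alpha$.
\end{lemma}

\begin{proof}
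Put $S=\ell(d\xi)=\sum_{j\le n}s_jD^j$. If $S=0$, then $\xi=\alpha(x,t)$.
Otherwise the relation $D_t(S)+S\tilde L=L'S$, which follows from
\eqref{ell}, shows that $\tilde L$ and $L'$ have the same leading coefficient
$a$. In the coefficient of $D^{j+m-1}$ the terms with $s_{j-1}$ then cancel.
Since $m\ge2$, what remains is
$$
m\,a\,Ds_j=g_j(x,t)s_j+h_j,
$$
where $h_j$ is built from functions of $x,t$, the $s_i$ with $i>j$, and their
total derivatives. If these $s_i$ depend only on $x,t$, then
$(maD-g_j)\,ds_j=0$, and $ds_j=0$ by Lemma~\ref{tors}. By descending
induction, all $s_j$ depend only on $x,t$.

The condition $KS\in\F[D]$ is a system of linear algebraic equations for the
coefficients of $K$, and its entries depend only on $x,t$. It has a nonzero
solution over $\F$, hence also one depending only on $x,t$. So $S$ is a
fraction, and $S\colon\tilde L\to L'$. By Lemma~\ref{dar}(c), $A=SC_1$ is an
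operator for some Darboux transformation $C_1\colon\hat L\to\tilde L$.
Adjoin $\hat y$ with $C_1\hat y=y$. Then $\ell(d\hat y)=C_1^{-1}$, so
$d(\xi-A\hat y)=0$.
\end{proof}

\begin{theorem}\label{main}
Any tower over \eqref{lin} or \eqref{burg} can be enlarged so that all
functions on the original tower take the form
\begin{equation}\label{std}
f(x,t,y,y_1,\dots,y_k,q^1,\dots,q^r).
\end{equation}
Here $y$ is a linear potential, $D_ty=\tilde Ly$, and each $q^b$ is a
potential of $(P_by)^2$ for a Darboux transformation $P_b$ from $\tilde L$ to
a skew-adjoint operator.

Moreover, if a conserved density $\ph$ and its flux have the form
\eqref{std}, then for some $\hat y$ above $y$
\begin{equation}\label{nf}
\ph=\eps(P\hat y)^2+Dg(x,t,\hat y,\dots,\hat y_l,q^1,\dots,q^r),
\end{equation}
where $\eps$ and $P$ are as in Theorem~\ref{square} for the equation
$\hat y_t=\hat L\hat y$.
\end{theorem}

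\begin{proof}
We first prove \eqref{nf}. Dropping the $q^b$ that are functions of the
other arguments in \eqref{std}, we may assume that the $dq^b$ and $dy_k$ are
independent. Let $\psi$ be the flux of $\ph$. On functions \eqref{std} the
derivations $\partial/\partial q^b$ commute with $D$ and $D_t$, so
$\ph_{q^b}$ is a conserved density with flux $\psi_{q^b}$. Adjoin potentials
$z$ of $\ph$ and $c_b$ of $\ph_{q^b}$, and set
$$
\omega=dz-\sum_bc_b\,dq^b.
$$
Then
$$
D\omega=d\ph-\sum_b\ph_{q^b}\,dq^b-\sum_bc_b\,d(Dq^b)\in\Omega_y,
$$
and in the same way $D_t\omega\in\Omega_y$. Integrating by parts, we find
$\theta\in\omega+\Omega_y$ and a function $\xi$ with $D\theta=\xi\,dy$. As
$D_t\theta\in\Omega_y$, modulo $D\Omega_y$ we have
$$
0\equiv D_t(\xi\,dy)\equiv(D_t\xi+\tilde L^*\xi)\,dy.
$$
No nonzero multiple of $dy$ lies in $D\Omega_y$. Therefore
$D_t\xi=-\tilde L^*\xi$.

By Lemma~\ref{aff}, $\xi=A\hat y+\alpha$ with $y=C_1\hat y$. Another
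integration by parts gives $\hat\theta\in\omega+\Omega_{\hat y}$ such that
\begin{equation}\label{th}
D\hat\theta=(B\hat y+\beta)\,d\hat y,\qquad B=C_1^*A,\quad\beta=C_1^*\alpha.
\end{equation}
Here $B\colon\hat L\to-\hat L^*$ and $\beta_t=-\hat L^*\beta$.

We claim that $B=B^*$. Define $\ell$ by means of $\hat y$, and put
$$
\kappa(\sigma\wedge\tau)=\ell(\sigma)^*\ell(\tau)-\ell(\tau)^*\ell(\sigma),
\qquad\sigma,\tau\in\Omega.
$$
The right-hand side is biadditive and alternating, and it does not change
when a factor from $\F$ is moved from $\sigma$ to $\tau$. So $\kappa$ is a
well-defined additive map on $2$-forms. Since $D^*=-D$, it vanishes on
$D\sigma\wedge\tau+\sigma\wedge D\tau$, and hence on the image of $D$. But
\eqref{th} gives $D(d\hat\theta)=B(d\hat y)\wedge d\hat y$. Applying $\kappa$
yields $B^*-B=0$.

Consequently $\rho=\frac12\hat yB\hat y+\beta\hat y$ is a conserved density
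with characteristic $B\hat y+\beta$. Adjoin its potential $z'$. By
\eqref{th}, $D(\hat\theta-dz')\in D\Omega_{\hat y}$, so
$\hat\theta-dz'\in\Omega_{\hat y}$ by Lemma~\ref{tors}. Thus $d(z-z')$ lies
in the span of the $dq^b$ and $d\hat y_k$. Locally this means that
$$
z-z'=g(x,t,\hat y,\dots,\hat y_l,q^1,\dots,q^r),\qquad\ph=\rho+Dg.
$$
By Theorem~\ref{square}, $\rho$ is equivalent to
$\beta\hat y+\eps(P\hat y)^2$. If $\beta\ne0$, replace $\hat y$ by the
potential of $\beta\hat y$, which lies above it. The linear term becomes a
total derivative, and we obtain \eqref{nf}.

The first assertion follows by induction on the added coordinates, starting
from $y=u$ and $r=0$. Suppose that all coordinates preceding $w$ have the
form \eqref{std}, and write the density of $w$ as in \eqref{nf}. If
$\eps\ne0$, adjoin a potential $q^{r+1}$ of $(P\hat y)^2$. Then
$w-\eps q^{r+1}-g$ is annihilated by $D$, so it depends only on $t$. Since
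Darboux transformations compose, the preceding coordinates keep the form
\eqref{std} when $y$ is expressed through $\hat y$.
\end{proof}

\begin{corollary}
Every potential of \eqref{burg} is a function of the jet coordinates and of
potentials of level at most three. For \eqref{lin}, two levels suffice.

All potentials of either equation are functions of $x$, $t$, the $u_k$ and
potentials of linear densities $\alpha u$ iff $L$ is nowhere Darboux related
to a skew-adjoint operator. This is always the case for even $m$.
\end{corollary}

\begin{proof}
Over \eqref{burg}, the potential $\ln u$ has level one, potentials of
$\alpha u$ have level at most two, and the $q^b$ have level at most three.
Over \eqref{lin} the last two bounds drop by one. If $L$ is nowhere Darboux
related to a skew-adjoint operator, no $q^b$ can occur in \eqref{std}. An
operator of even order is never skew-adjoint.

If $L$ is so related, adjoin a linear potential $y$ and a potential $q$ of a
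conserved density $(Py)^2\ne0$. Suppose that $q$ is a function of $x$, $t$,
the $u_k$ and potentials $p^i$ of linear densities. Each $p^i$ solves a
linear equation of order $m$. By repeated use of Lemma~\ref{aff},
$q=g(x,t,\hat y,\dots,\hat y_l)$ for some $\hat y$ with $y=C_1\hat y$. Then
$(PC_1\hat y)^2=Dg$, although this density has a nonzero characteristic.
\end{proof}

\begin{example}
The third level is needed for every odd $m$. Take $L=D^m$, $Dy=u$ and
$Dq=y^2$, as in the first example. By \cite[Theorem~2]{I}, first-level
potentials of \eqref{burg} are functions of $x$, $t$ and the $u_k$. So
second-level potentials $p^a$ belong to local laws of \eqref{lin}, with some
characteristics $\xi_a$. Put $\gamma_a=-D\xi_a$, and define $\ell$ by means
of $y$. Modulo $\F[D]$ we have $\ell(dp^a)\equiv D^{-1}\circ\gamma_a$ and
$\ell(dq)\equiv2D^{-1}\circ y$.

If $q$ were a function of $x,t,u_k,p^a$, we would get
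$2D^{-1}\circ y=\sum_af_aD^{-1}\circ\gamma_a$ with $f_a\in\F$, that is,
$$
2y_k=\sum_af_aD^k\gamma_a\qquad\text{for all }k\ge0.
$$
We may take the $\gamma_a$ independent over the functions of $t$. By the
Wronskian criterion, $y$ is then a combination of the $\gamma_a$ with
coefficients depending on $t$. This is impossible, because the $\gamma_a$
depend only on $x,t,y_1,y_2,\dots$.
\end{example}

By Theorem~\ref{square}, an equation with $t$-independent coefficients has
either no quadratic laws or infinitely many. This alternative fails in
general. On the other hand, the odd-term equations of \cite{I}, with
coefficients allowed to depend on $t$, are exactly the ones with the most
laws.

\begin{theorem}\label{count}
Let $m\ge3$ be odd, and let $N(k)$ be the number of pairs of nonnegative
integers $(i,j)$ with $2i+(m-1)j\le2k$.
\begin{enumerate}
\item For every equation \eqref{lin} one has $\dim Q_k(L)\le N(k)$.
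\item Equality holds for all $k$ iff a change of variables $\tilde x=X(x,t)$,
$\tilde u=g(x,t)u$ brings the equation to the form
\begin{equation}\label{odd}
u_t=\sum_jc_j(t)u_{2j+1}.
\end{equation}
\item Let $n\ge0$ and $n-1\le k_1<\dots<k_n$ be integers. There is an
equation \eqref{lin} of order $m$ such that, on every connected open subset
of its domain, $Q(L)$ has dimension $n$ and a basis of operators of orders
$2k_1,\dots,2k_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
The quadratic laws of $u_t=u_{xxx}$ were listed in \cite{PS}, by means of the
algebra $\W$ used below.
\end{remark}

\begin{proof}
Put $L_0=D^m$ and $M=x+mtD^{m-1}$. Then $D,M\colon L_0\to L_0$ and $[D,M]=1$.
The real algebra $\W$ generated by $D$ and $M$ is spanned by the operators
$E_{ij}=\frac12(M^jD^i+D^iM^j)$, whose leading terms $(mt)^jD^{i+(m-1)j}$ are
linearly independent. So the subspace $\W_s$ of elements of order at most $s$
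has the basis $E_{ij}$, $i+(m-1)j\le s$. As $E_{ij}^*=(-1)^iE_{ij}$, the
self-adjoint part of $\W_{2k}$ has dimension $N(k)$.

For any $t_0$, the substitution $t=t_0$ maps $\W$ bijectively onto
$\R[x][D]$, because $M^jD^i$ equals $x^jD^i$ plus terms of lower degree in
$x$. An operator $L_0\to L_0$ with polynomial coefficients is determined by
its value at $t=0$. Hence it belongs to $\W$.

(1) We show that any finite-dimensional real space $V$ of operators
$L\to L'$ of order at most $s$ satisfies
\begin{equation}\label{bound}
\dim V\le\dim\W_s.
\end{equation}
If $V\ne0$, then $L$ and $L'$ have the same leading coefficient. Put the
origin at a point where all coefficients are analytic and $a^m\ne0$, and
rescale $t$ so that $a^m(0,0)=1$. Give $x,t,D$ the weights $1,m,-1$, and
expand the coefficients in Taylor series. Every nonzero operator $B$ has a
part $\bar B$ of lowest weight, and its coefficients are polynomial. For both
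$L$ and $L'$ this part is $L_0$. So for $B\in V$, relation \eqref{int} gives
$\bar B\colon L_0\to L_0$, whence $\bar B\in\W_s$. These lowest parts span
the associated graded space of $V$, which proves \eqref{bound}. Taking
adjoints preserves weights, so $B=B^*$ implies $\bar B=\bar B^*$. This
proves (1).

(2) The stated changes of variables preserve $\dim Q_k$. For \eqref{odd},
replace $M$ by $x+\sum_j(2j+1)\bigl(\int c_j\,dt\bigr)D^{2j}$. The
corresponding operators $E_{2i,j}$ give $N(k)$ independent elements of $Q_k$.

Conversely, suppose that equality holds. Since $Q_0\ne0$, after multiplying
$u$ by a function we have $L^*=-L$. By the proof of (1), there are
self-adjoint $R_1,R_2\colon L\to L$ of orders $2$ and $m-1$ with lowest parts
$D^2$ and $M$. The commutator $Z=[R_1,R_2]\colon L\to L$ is skew-adjoint and
has lowest part $2D$.

We show that $Z$ has order one. For this purpose change $x$ so that $R_1$ is
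monic. Solving for the coefficients one by one, we find a series $W$ of order
zero with $R_1=WD^2W^{-1}$. Put
$$
L^\circ=W^{-1}(LW-W_t),\qquad R^\circ=W^{-1}R_2W.
$$
Then $[L^\circ,D^2]=0$, so the coefficients of $L^\circ$ do not depend on
$x$. Also $R^\circ_t=[L^\circ,R^\circ]$. If the highest $x$-dependent
coefficient of $R^\circ$ stands at $D^j$, the right-hand side has order
$j+m-1$. The left-hand side has order at most $m-1$. Hence $j\le0$, and
$[D^2,R^\circ]$ has order at most one.

Thus, in the variables in which $L^*=-L$, we have $Z=bD+b_x/2$ with $b>0$
near the origin. The change $\tilde x=\int dx/b$, $\tilde u=\sqrt b\,u$
turns $Z$ into $D$. It preserves $u^2dx$, and hence the skew-adjointness of
$L$. A skew-adjoint operator commuting with $D$ has the form \eqref{odd}.

(3) The entire function
$$
\phi(x,t)=\sum_{j\ge1}\exp(-j^{m+1}+jx+j^mt)
$$
solves $\phi_t=L_0\phi$. We claim that for every $t_0$
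\begin{equation}\label{free}
U\in\W,\quad(U\phi)|_{t=t_0}=0\quad\Longrightarrow\quad U=0.
\end{equation}
Write $U|_{t=t_0}=\sum_ix^ir_i(D)$. The functions $r_i(D)\phi$ have the
period $2\pi\sqrt{-1}$ in $x$, so each of them must vanish at $t=t_0$. Then
$r_i(j)=0$ for all $j\ge1$, and $U=0$.

Let $S\subset\W$ be the span of the operators $D^{2(k_i-n+1)}$. By
\eqref{free}, the space $S\phi$ has dimension $n$ at every fixed $t$. Let $G$
be the monic operator of order $n$ that annihilates it. By
Lemma~\ref{dar}(b), $G\colon L_0\to L_1$ for some $L_1$. Put
$\hat L=-L_1^*$, so that $G^*\colon\hat L\to L_0$. We claim that on every
connected open set
\begin{equation}\label{hat}
Q(\hat L)=\{GRG^*\mid R\in\W,\ R=R^*\}.
\end{equation}
The inclusion $\supset$ is clear. By analyticity, it suffices to represent a
given $B\in Q(\hat L)$ in this form on a smaller open set.

Consider the self-adjoint fraction $R=G^{-1}B(G^*)^{-1}\colon L_0\to L_0$. By
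Lemma~\ref{dar}(c), $R=AC^{-1}$ with operators $A,C\colon\tilde L\to L_0$,
of order at most $e$, say. By \eqref{bound}, the image of the map
$$
\W_s\oplus\W_s\ni(U,U')\mapsto UA-U'C
$$
has dimension at most $\dim\W_{s+e}$. Since $\dim\W_s\sim s^2/(2m-2)$, the
map has a nonzero kernel for large $s$. Thus $UR=U'$ for some $U,U'\in\W$
with $U\ne0$.

The operators $U$ and $G$ have no common right factor of positive order.
Otherwise, at some $t_0$, they would annihilate a common nonzero function of
$x$. It would equal $R'\phi|_{t=t_0}$ with $0\ne R'\in S$, and $UR'$ would
violate \eqref{free}. Hence $XU+YG=1$ for some operators $X,Y$. It follows
that $RG^*=XU'G^*+YB$ is an operator. So is its adjoint $GR$, and therefore
so is $R=XU'+YGR$. Applying \eqref{bound} to $\W_s+\R R$ with large $s$, we
get $R\in\W$. This proves \eqref{hat}.

By Lemma~\ref{dar}(d), there is a solution $\hat\phi$ of
$\hat\phi_t=\hat L\hat\phi$ with $G^*\hat\phi=\phi$. On a domain where
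$\hat\phi\ne0$, let $L=\hat L_{\hat\phi}$ be the Darboux transform from
\eqref{desc}. By \eqref{desc} and \eqref{hat},
$$
Q(L)\cong\{R\in\W\mid R=R^*,\ GR\phi=0\}.
$$
At a fixed $t$ the kernel of $G$ is $S\phi$, so by \eqref{free} the
right-hand side equals $S$. An operator $R$ of order $2(k_i-n+1)$ gives
$GRG^*$ of order $2k_i+2$, and hence an element of $Q(L)$ of order $2k_i$.
\end{proof}

We do not give a criterion for $\dim Q(L)=\infty$ for arbitrary $t$-dependent
coefficients. Once linear potentials are admitted, however, two independent
quadratic laws always generate infinitely many, by a recursion of Lenard
type. Let $B_1,B_2\in Q(L)$ be independent, and put $R=B_1^{-1}B_2$. The
fractions $S_j=B_1R^j\colon L\to-L^*$ are self-adjoint. They are linearly
independent, since otherwise $R$ would be a root of an irreducible real
polynomial. Degree one is excluded by the choice of $B_1,B_2$, and degree two
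by the reality of the leading coefficients. For any $n$, repeated use of
Lemma~\ref{dar}(c) gives a Darboux transformation $C\colon\tilde L\to L$ such
that $S_0C,\dots,S_nC$ are operators. Then the $C^*S_jC$ are $n+1$
independent elements of $Q(\tilde L)$. Thus the supremum of
$\dim Q(\tilde L)$ over all linear potentials is $0$, $1$ or $\infty$,
although $\dim Q(L)$ itself takes every finite value.

\end{document}
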